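\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Zt}{{\mathbb Z/2}}
\newcommand{\pp}{{\widehat{\psi}}}
\newcommand{\eep}{{\widehat{\epsilon}}}
\newcommand{\tD}{{\widetilde{\Delta}}}
\newcommand{\pt}{{\mathrm{pt}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\lk}{lk}

\begin{document}

\title[Linking Numbers and Quadruple Points]
{Linking Numbers and \\ Quadruple Points of Regular Homotopies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $e,e'$ be regularly homotopic embeddings of a closed orientable surface
$F$ in $\R^3$. Nowik found a homological formula for the parity of the number
of quadruple points met on the way from $e$ to $e'$. We give a short direct
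proof of this formula, by identifying the parity with an intersection number
in $F\times F$.
\end{abstract}

\maketitle

\section{Introduction}\label{A}

A generic regular homotopy between two embeddings $e,e':F\to\R^3$ of a closed
orientable surface has finitely many quadruple points. The parity $Q(e,e')$ of
their number depends only on $e$ and $e'$, and Nowik [N3] computed it from the
way the two surfaces divide $\R^3$. We reprove his formula (Theorem \ref{main})
for every genus and all embeddings. Push $e$ a little along its normal to get
$e^+$, and let $L\in H_2(F\times F,\Zt)$ be the class of a fiber of the map
$F\times F\to S^2$ given by the direction of $e^+(x)-e(y)$. Carry the normal
along the homotopy and define $L'$ from $e'$ in the same way. We show that
$$Q(e,e')=L\cdot L'.$$
The K\"unneth components of $L$ and $L'$ are linking numbers, and multiplying
them out gives the formula.

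The case of the sphere is due to Max and Banchoff [MB], with a second proof by
Hughes [Hu], and the torus was treated in [N1]. The general proof in [N3] has
three stages. Independence of the homotopy comes from [N1]. The case
$e'=e\circ h$ comes from [N2], which finds generators for a subgroup of the
mapping class group and realizes them by regular homotopies, using induction on
the genus. A second induction, with compressing discs, reduces arbitrary
embeddings to this case. None of these stages is needed here. We work with one
arbitrary generic homotopy, using only transversality, intersection numbers and
linear algebra. Independence of the homotopy, for embedded ends, and the
Max--Banchoff theorem are among the conclusions.

Two of our intermediate statements are known in other forms; both are proved in
full below. Proposition \ref{trace} is the classical description of the Dickson
invariant as the parity of a rank (see [D]); our computation was suggested by
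Wall's form [Wa] on the image of $T-Id$. Proposition \ref{quad} amounts to the
congruence between the number of quadruple points of a 3-manifold immersed in
$\R^4$ and the Euler characteristic of its double point surface, which comes
from the work of Freedman and Eccles ([F], [E]; see also [AE]). Our proof of it
adapts the mod 4 intersection count behind Whitney's congruence ([Wh]; see [KS]
for immersed surfaces). The closest earlier work is [N4], where Nowik combines
the quadruple point congruence with the formula of [N3] in order to count
tangencies. We go in the opposite direction, and find the homology class of the
double point surface directly from $e$ and $e'$ (Proposition \ref{link}). The
tool for this is the difference map familiar from embedding theory [Ha].

\section{A Trace Formula for Totally Singular Decompositions}\label{B}

Let $V$ be a vector space of dimension $2n$ over $\Zt$ with a non-degenerate
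alternating form $x\cdot y$, and let $g:V\to\Zt$ satisfy
$g(x+y)=g(x)+g(y)+x\cdot y$. We write $X^*$ for the adjoint of a linear map
$X:V\to V$, and recall that $\tr X^*=\tr X$.

Following [N3], we call $(A,B)$ a \emph{totally singular decomposition} (TSD)
if $V=A\oplus B$ and $g$ vanishes on $A$ and on $B$. The form $x\cdot y$ then
vanishes on each summand, so there are bases $a_1,\dots,a_n$ of $A$ and
$b_1,\dots,b_n$ of $B$ with $a_i\cdot b_j=\delta_{ij}$. Together they form a
\emph{good basis}. The projection $P$ onto $A$ along $B$ satisfies
\begin{equation}\label{P}
Px=\sum_i (x\cdot b_i)\,a_i,\qquad P+P^*=Id,\qquad g(x)=Px\cdot x .
\end{equation}
In particular, a linear map taking a good basis of one TSD to a good basis of
another preserves $g$.

\begin{lemma}\label{alt}
If $X=X^*$ and $Yx\cdot x=0$ for all $x$, then $\tr(XY)=0$.
\end{lemma}

\begin{proof}
For dual bases $v_k,v^k$ we have
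$\tr(XY)=\sum_{k,l}(Yv_k\cdot v_l)(Xv^l\cdot v^k)$. The summand is symmetric in
$k,l$ and is zero when $k=l$.
\end{proof}

\begin{prop}\label{trace}
Let $(A,B)$ and $(A',B')$ be TSDs, let $P$ be as above, and let $a'_j,b'_j$ be
a good basis for $(A',B')$. If a linear map $T$ preserves $g$ and takes $A$
onto $A'$ and $B$ onto $B'$, then in $\Zt$
$$\rank(T-Id)\ =\ n+\sum_j Pa'_j\cdot b'_j\ =\ \sum_j Pb'_j\cdot a'_j .$$
\end{prop}

\begin{proof}
Put $N=T+Id$. Since $T^*=T^{-1}$, we have $N^*=T^{-1}N$. Choose $G$ with
$NGN=N$. Then $N^*GN=N^*$, and $\tr(GN)=\rank N$ because $NG$ is a projection
onto the image of $N$. Let
$$X=NPN^*+N,\qquad Y=N^*PN+N .$$
By \eqref{P}, $X+X^*=NN^*+N+N^*=TT^*+Id=0$, and
$Yx\cdot x=g(Nx)+Nx\cdot x=g(Tx)+g(x)=0$. Also $NGX=X$, and so $XG^*N^*=X$.
Lemma \ref{alt}, applied to $GXG^*$ and $Y$, gives
\begin{align*}
0&=\tr(NGXG^*N^*P)+\tr(NGXG^*)=\tr(XP)+\tr(GX)\\
 &=\tr(NPN^*P)+\tr(NP)+\tr(N^*P)+\rank N .
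\end{align*}
The projection onto $A'$ along $B'$ is $P'=TPT^*=NPN^*+NP+PN^*+P$. Hence
$\rank N=\tr\big((P+P')P\big)=n+\tr(PP')$, which is the first equality. The
second holds because $Pa'_j\cdot b'_j+Pb'_j\cdot a'_j=a'_j\cdot b'_j=1$.
\end{proof}

\begin{dfn}
We denote by $\pp(A,B;A',B')\in\Zt$ the parity of $\rank(T-Id)$ for $T$ as in
Proposition \ref{trace}. By that proposition the choice of $T$ is immaterial.
\end{dfn}

\section{Statement of Main Result}\label{C}

Let $F$ be a closed connected orientable surface of genus $n$, and give
$H_1(F,\Zt)$ its intersection form. All maps are smooth, and $I=[0,1]$. The
\emph{track} of a regular homotopy $H_t:F\to\R^3$ is the immersion
$F\times I\to\R^4$, $(x,t)\mapsto(H_t(x),t)$. The only property of a generic
regular homotopy that we use is that the sheets of its track through any point
are in general position. The quadruple points of the homotopy are those of the
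track, and $q(H_t)\in\Zt$ is the parity of their number.

For an embedding $e:F\to\R^3$, let $M^0(e)$ and $M^1(e)$ be the closures of the
bounded and the unbounded component of $\R^3-e(F)$. Let $A^k(e)$ be the kernel
of $e_*:H_1(F,\Zt)\to H_1(M^k(e),\Zt)$, and let $o(e)$ be the orientation that
$F$ receives as the boundary of $M^0(e)$. With $\nu$ the outward unit normal
and $\delta>0$ small, put $e^\pm=e\pm\delta\nu$.

Write $\lk$ for the linking number mod 2. The quadratic form of $e$ is
$g^e(x)=\lk(e^+(x),e(x))$. On the class of a simple closed curve this is the
linking number of the curve with a parallel copy in $e(F)$, as in [N3], since a
quarter turn takes that copy to the normal one. We recall from [P] the two
facts needed to state the theorem: $g^e(x+y)=g^e(x)+g^e(y)+x\cdot y$, and
regularly homotopic embeddings have the same form.

\begin{lemma}\label{seifert}
The pair $(A^0(e),A^1(e))$ is a TSD for $g^e$. If $P$ is the projection onto
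$A^0(e)$ along $A^1(e)$, then $\lk(e^+(x),e(y))=Px\cdot y$ for all
$x,y\in H_1(F,\Zt)$.
\end{lemma}

\begin{proof}
The Mayer--Vietoris sequence gives $H_1(F,\Zt)=A^0(e)\oplus A^1(e)$. If
$x\in A^1(e)$, then $e^+(x)$ bounds in the interior of $M^1(e)$, and the
linking number is 0. If $x\in A^0(e)$, then $e^+(x)$ bounds the normal annuli
joining it to $e^-(x)$ together with a chain in the interior of $M^0(e)$, and
the linking number is $x\cdot y$. This proves the formula. It shows that
$g^e(x)=Px\cdot x$ vanishes on both summands.
\end{proof}

Let $\eep(e,e')\in\Zt$ be 0 when $o(e)=o(e')$ and 1 otherwise.

\begin{thm}[Nowik]\label{main}
Every generic regular homotopy $H_t$ between two embeddings $e,e':F\to\R^3$
satisfies
$$q(H_t)\ =\ \pp\big(A^0(e),A^1(e);A^0(e'),A^1(e')\big)\ +\ (n+1)\,\eep(e,e').$$
Thus $Q(e,e')=q(H_t)$ is well defined and is given by this formula.
\end{thm}

\section{The Double Point Surface and Linking Classes}\label{D}

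Fix a generic regular homotopy with $H_0=e$ and $H_1=e'$, and let $\nu_t$ be
the continuous family of unit normals of $H_t$ with $\nu_0$ outward. Short
chords of an immersed surface are non-zero and nearly tangent. So by compactness
the diagonal of $F\times F$ has an open neighborhood $U$ such that
\begin{equation}\label{U}
H_t(x)-H_t(y)\notin\R\,\nu_t(x)\qquad
\text{for }(x,y)\in\overline U,\ x\neq y,\ t\in I .
\end{equation}
Put $\Phi(x,y,t)=H_t(x)-H_t(y)$ and
$$\tD=\{(x,y,t)\ :\ x\neq y,\ \Phi(x,y,t)=0\}.$$
By general position $\Phi$ is a submersion along $\tD$. As $\tD$ avoids
$\overline U\times I$ and the levels $t=0,1$, it is a closed surface, oriented
as a level set of $\Phi$. The involution $\sigma(x,y,t)=(y,x,t)$ preserves the
orientation of $F\times F\times I$ and changes the sign of $\Phi$, so it
reverses the orientation of $\tD$. The \emph{double point surface} is
$\Delta=\tD/\sigma$. It is immersed in $\R^4$ by $j(x,y,t)=(H_t(x),t)$, and its
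branches are the pairwise intersections of the sheets of the track. Define
$$\gamma=(\gamma_1,\gamma_2,\gamma_3):\tD\to S^2,\qquad
\gamma(x,y,t)=\frac{e(x)-e(y)}{|e(x)-e(y)|}.$$

\begin{prop}\label{quad}
$q(H_t)=\deg\gamma \bmod 2$.
\end{prop}

\begin{proof}
We use only that $\gamma\circ\sigma=-\gamma$. After composing $\gamma$ with a
generic rotation, we may assume that $(0,1,0)$ is a regular value, and that
$\gamma_3=0$ cuts out transversally a closed 1-manifold $C\subseteq\Delta$
which misses the points over the quadruple points and is transverse to the
curves over the triple points. The oriented surface
$D=\{\gamma_3\geq0\}\subseteq\tD$ covers $\Delta-C$ once, and its boundary
covers $C$ twice. Since $\sigma$ reverses the orientation of $\tD$ and
exchanges the two sides of $\partial D$, it preserves the orientation of
$\partial D$. So $C$ is oriented, and regarding $D$ and $C$ as integral chains
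in $\R^4$ by means of $j$, we have
$$\partial D=2C .$$
Modulo 2, $D$ is the cycle $j(\Delta)$. We will intersect $D$ with a displaced
copy of itself. Recall that the intersection number of two 2-chains in $\R^4$
is defined when neither meets the boundary of the other, is symmetric, and is
zero for two cycles.

\emph{Step 1: The displacement.} Let $\mu(x,t)$ be a unit normal field of the
track. Choose a compactly supported vector field on $\R^4$ which, at each point
of $j(\Delta)$, points to the $\mu$ side of every sheet through that point. It
exists locally by general position, and globally by a partition of unity. Let
$\varphi_r$ be its flow, and write $X_r=\varphi_r(X)$ for a chain $X$.

At a point of $j(\Delta)$ lying on $d$ sheets, add $4-d$ auxiliary hyperplanes
through the point, in general position and transverse to the flow. The flow
times $z_1,\dots,z_4$ from these four hypersurfaces are local coordinates. In
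them $\varphi_r$ is translation by $(r,r,r,r)$, and $j(\Delta)$ is the union of
the planes
$$\Pi_{kl}=\{z_k=z_l=0\},\qquad 1\leq k<l\leq d .$$
Cover $j(\Delta)$ by finitely many such charts and take $s>0$ small. For
$0<|r|\leq s$, a plane meets the translate of a plane only if their index pairs
are disjoint, which requires $d=4$. Thus $D\cap D_r$ consists of six transverse
points near each quadruple point, namely the permutations of $(0,0,r,r)$. In
particular $C_r$ misses $D$. For complementary pairs $kl$ and $k'l'$, the
points $\Pi_{kl}\cap(\Pi_{k'l'})_s$ and $\Pi_{k'l'}\cap(\Pi_{kl})_s$ have the
same sign. So each quadruple point contributes $2(\pm1\pm1\pm1)$ to
$D\cdot D_s$, and
$$q(H_t)=\tfrac12\,D\cdot D_s \bmod 2 .$$

\emph{Step 2: Passing to annuli.} Let $K$ be a cone with $\partial K=C$. If its
vertex is generic, then $K$ misses the curves $C_s$ and $C_{-s}$. Since $D-2K$
is an integral cycle,
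$$0=(D-2K)\cdot(D_s-2K_s)=D\cdot D_s-2\,D\cdot(K_s+K_{-s})+4\,K\cdot K_s .$$
Let $R:C\times[-s,s]\to\R^4$ be given by $R(c,r)=\varphi_r(j(c))$. Both $D$ and
$K_s+K_{-s}+R$ are cycles mod 2, and therefore in $\Zt$
$$q(H_t)=D\cdot(K_s+K_{-s})=D\cdot R .$$

\emph{Step 3: Counting $D\cdot R$.} By Step 1, a solution of $R(c,r)=j(p)$ with
$p\in\Delta$ has $r=0$. If $p\neq c$, then $j(c)$ is a triple point. Number the
coordinates there so that this branch of $C$ lies in $\Pi_{12}$. Then $z_3$ is
a parameter on $C$, and $R$ has the form $(r,r,z_3+r,*)$. It crosses each of
$\Pi_{13}$ and $\Pi_{23}$ once, transversally. So the solutions with $p\neq c$
contribute 0 mod 2, also after a small perturbation of $R$.

The solutions with $p=c$ form a copy of $C$, and to count them we perturb $R$.
Let $w=\mu(x,t)-\mu(y,t)$. Both $w$ and $\gamma_1$ change sign under $\sigma$,
so $\xi=\gamma_1w$ is defined on $\Delta$. Replace $R$ by
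$\varphi_r\big(j(c)+\eta\,\xi(c)\big)$, with $\eta>0$ so small that the
boundary stays away from $D$. If $z_1=0$ and $z_2=0$ are the sheets of $x$ and
$y$, then $dz_1(w)>0>dz_2(w)$, and the flow preserves $z_1-z_2$. Hence on the
new annuli $z_1-z_2$ is $\gamma_1(c)$ times a positive smooth function. They
therefore meet $\Pi_{12}$ exactly where $\gamma_1(c)=0$ and $r=0$, and they do
so transversally. The zeros of $\gamma_1$ on $C$ correspond bijectively to the
points of $\gamma^{-1}(0,1,0)$. Thus $D\cdot R=\deg\gamma\bmod2$.
\end{proof}

\begin{dfn}
The \emph{linking classes} $L^\pm(e)\in H_2(F\times F,\Zt)$ of an embedding $e$
are the classes of the regular fibers of the maps
$$\lambda^\pm:F\times F\to S^2,\qquad
\lambda^\pm(x,y)=\frac{e^\pm(x)-e(y)}{|e^\pm(x)-e(y)|}.$$
\end{dfn}

For a 2-cycle $Z$, the intersection number $L^\pm(e)\cdot Z$ is the degree mod
2 of $\lambda^\pm$ on $Z$. Also $L^+(e)\cdot L^+(e)=0$, since distinct fibers
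are disjoint.

\begin{lemma}\label{kun}
If $a_i,b_i$ is a good basis for $(A^0(e),A^1(e))$, then
$$L^+(e)=\pt\times F+\sum_i b_i\times a_i,\qquad
L^-(e)=F\times\pt+\sum_i a_i\times b_i .$$
\end{lemma}

\begin{proof}
The surface $e^+(F)$ encloses $e(F)$. So the degree mod 2 of $\lambda^+$ is 1
on $F\times\pt$ and 0 on $\pt\times F$. On a product $x\times y$ of 1-cycles it
is $\lk(e^+(x),e(y))=Px\cdot y=\sum_i(b_i\cdot x)(a_i\cdot y)$, by Lemma
\ref{seifert} and \eqref{P}. These cycles span $H_2(F\times F,\Zt)$, so
Poincar\'e duality gives the first formula. Sliding the disjoint pair $(e^-,e)$
along the normals to $(e,e^+)$ deforms $\lambda^-(x,y)$ into $-\lambda^+(y,x)$,
which gives the second.
\end{proof}

The normal $\nu_1$ is outward for $e'$ exactly when $\eep(e,e')=0$.
Accordingly, put $L=L^+(e)$, and let $L'$ be $L^+(e')$ if $\eep(e,e')=0$ and
$L^-(e')$ if $\eep(e,e')=1$.

\begin{prop}\label{link}
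The projection of $\tD$ to $F\times F$ represents $L+L'$, and
$\deg\gamma\bmod 2=L\cdot L'$.
\end{prop}

\begin{proof}
Let $\Phi_\delta(x,y,t)=\Phi(x,y,t)+\delta\nu_t(x)$ with $\delta>0$ small. By
\eqref{U} it has no zeros in $\overline U\times I$. On the compact set
$(F\times F-U)\times I$ it is a small perturbation of $\Phi$, whose zeros there
are regular and interior. So 0 is a regular value of $\Phi_\delta$, and
$\Phi_\delta^{-1}(0)$ is a closed surface isotopic to $\tD$. The preimage under
$\Phi_\delta$ of a generic closed ray from 0 is a compact 3-manifold. Its
boundary consists of $\Phi_\delta^{-1}(0)$, a fiber representing $L$ at $t=0$,
and a fiber representing $L'$ at $t=1$. This proves the first claim.

Letting $\delta$ tend to 0 shows that $\gamma$ is homotopic to the map
$(x,y,t)\mapsto\lambda^+(x,y)$ on $\tD$. Its degree mod 2 is therefore
$L\cdot(L+L')=L\cdot L'$.
\end{proof}

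\begin{proof}[Proof of Theorem \ref{main}]
Propositions \ref{quad} and \ref{link} give $q(H_t)=L\cdot L'$. Let $P$ be the
projection of Lemma \ref{seifert} for $e$, let $a'_j,b'_j$ be a good basis for
$(A^0(e'),A^1(e'))$, and abbreviate the first term of the asserted formula by
$\pp$. We expand $L'$ by Lemma \ref{kun}, use $L\cdot(x\times y)=Px\cdot y$,
and apply Proposition \ref{trace}. If $\eep(e,e')=0$, then
$$L\cdot L'=L\cdot(\pt\times F)+\sum_j Pb'_j\cdot a'_j=\pp .$$
If $\eep(e,e')=1$, then
\[
L\cdot L'=L\cdot(F\times\pt)+\sum_j Pa'_j\cdot b'_j=1+n+\pp .\qedhere
\]
\end{proof}

The extension in [N3] to a finite union $F_1\cup\dots\cup F_m$ of closed
orientable surfaces comes out of the same argument. The proof that
$q(H_t)=L\cdot L'$ does not use connectedness, provided that $L$ and $L'$ are
defined by pushing along $\nu_0$ and $\nu_1$ for a continuous family of normals
$\nu_t$. On $F_k\times F_l$ with $k\neq l$ no push is needed, so this component
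and $F_l\times F_k$ contribute equally to $L\cdot L'$. Only the components
$F_k\times F_k$ remain, and $Q(e,e')=\sum_k Q(e|_{F_k},e'|_{F_k})$.

\end{document}
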